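\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\nl}[2]{\|#2\|_{L^{#1}}}
\newcommand{\nh}[2]{\|#2\|_{H^{#1}}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Uniform existence for second grade fluids]{A short proof of uniform existence for second grade fluids in the Navier-Stokes limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Busuioc's global existence theorem for second grade fluids with small parameter $\al$ in a bounded three-dimensional domain with no-slip conditions. It consists of two energy inequalities whose sum shows that a single quantity is non-increasing. Two of the four original hypotheses are not needed, and the main one is weakened to the Fujita-Kato condition. For large data the same argument gives existence up to the time $C\nu^3/\nl2{\nabla u_0}^4$.
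\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$ of an incompressible second grade fluid filling a smooth bounded domain $\Om\subset\R^3$ obeys
\begin{equation}\label{maineq}
\begin{gathered}
\partial_t(u-\al\Delta u)-\nu\Delta u+u\cdot\nabla(u-\al\Delta u)+\sum_j(u-\al\Delta u)_j\nabla u_j=-\nabla p,\\
\dive u=0.
\end{gathered}
\end{equation}
Here $\nu>0$ is the viscosity and $\al>0$ is a material parameter. We prescribe
\begin{equation}\label{data}
u|_{\partial\Om}=0,\qquad u|_{t=0}=u_0.
\end{equation}

For the physical background we refer to Dunn and Fosdick \cite{DF}. Let $V$ be the space of divergence free fields in $H^1_0(\Om)$. An $H^3$ solution on $[0,T]$ is a solution of \eqref{maineq}--\eqref{data} in $L^\infty(0,T;H^3\cap V)$. For fixed $\al$ and $\nu$, the following is classical (see \cite{CO,CG,GGS}):
\begin{itemize}
\item every $u_0\in H^3\cap V$ gives rise to a unique $H^3$ solution on some time interval;
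\item this solution is global when $\nh3{u_0}$ lies below a threshold depending on $\al$, $\nu$ and $\Om$.
\end{itemize}
We shall use only the first statement, with no information on the length of the interval. The maximal time of existence is denoted by $T_\al$.

Setting $\al=0$ in \eqref{maineq} gives the Navier-Stokes equations. Iftimie \cite{I} proved weak convergence to a Leray solution as $\al\to0$, along a subsequence, for solutions defined on a common time interval. Busuioc \cite{B} showed that $H^3$ solutions do have such an interval: it is $\R_+$ if $\nl2{u_0}\nh1{u_0}$ is small, and it has length of order $\nu^3/\nh1{u_0}^4$ in general. More recently, Tahraoui \cite{Ta} obtained global convergence without smallness for measure-valued solutions, a result which does not address the size of $T_\al$.

Our purpose is to simplify the proofs of \cite{B}. The global result is obtained there from three estimates, in $H^1$, $H^2$ and $H^3$, and from a simultaneous bootstrap on $\nl3u$ and $\nl\infty{\nabla u}$. The $H^2$ estimate requires moving the Leray projector inside the nonlinearity, so that the third order term cancels. The local result has a bootstrap of its own.

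We dispense with the $H^1$ and $H^2$ estimates and with this cancellation. Up to a gradient, the nonlinearity is $q\times u$ with $q=\curl(u-\al\Delta u)$. We regard $q$ as a given $L^2$ coefficient and perform one $H^{\frac12}$ estimate, in which the whole nonlinearity is bounded by H\"older's inequality. This costs a small multiple of $\nl2q^4$ and yields the dissipation $\nl2{\nabla u}^4$. The equation for $q$ does the opposite: it costs $\nl2{\nabla u}^4$ and yields the dissipation $\nl2q^4$. Adding the two inequalities, we find that
\begin{equation*}
\bigl(\nl2{A^{\frac14}u}^2+\al\nl2{A^{\frac34}u}^2\bigr)^2+\al\nl2q^4,
\end{equation*}
where $A$ is the Stokes operator, is non-increasing as soon as it is small.

Several ingredients are borrowed. The form $q\times u$ and the $L^2$ estimate of $q$ go back to \cite{CO,CG}. The elliptic bounds \eqref{ell} and \eqref{lip}, which we prove below, are variants of those in \cite{B}. The multiplier $A^{\frac12}u$ comes from the usual energy proof of the theorem of Fujita and Kato \cite{FK}, see for instance \cite{RRS}. Our contribution is the coupling through fourth powers, together with the multiplier used for large data.

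The results are stated in Section \ref{stat}. Section \ref{glob} treats small data and Section \ref{loc} treats large data.

\section{Statement of the results}\label{stat}

As in \cite{B}, we take $0<\al\leq1$ and $\nu>0$. We write $\n\cdot$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2(\Om)$, $\PP$ for the Leray projector, and $A=-\PP\Delta$ for the Stokes operator, with domain $H^2\cap V$.

The main result is the following.

\begin{theorem}\label{globalthm}
There is $\ep=\ep(\Om)>0$ with the following property. If $u_0\in H^3\cap V$ satisfies
\begin{equation}\label{small}
\n{A^{\frac14}u_0}\leq\ep\nu\qquad\text{and}\qquad\nh3{u_0}\leq\ep\nu\al^{-\frac54},
\end{equation}
then $T_\al=\infty$ and $u\in L^\infty(\R_+;H^3(\Om))$.
\end{theorem}

In \cite[Theorem 2]{B} the same conclusion is reached under the four hypotheses
\begin{equation}\label{smallB}
\begin{aligned}
\n{u_0}\,\nh1{u_0}&\leq\ep^2\nu^2,&\qquad\n{u_0}\,\nh2{u_0}&\leq\ep^2\nu^2\al^{-\frac12},\\
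\nh1{u_0}\nh2{u_0}&\leq\ep^2\nu^2\al^{-1},&\nh3{u_0}&\leq\ep\nu\al^{-\frac54}.
\end{aligned}
\end{equation}
Since $\n{A^{\frac14}u_0}^2=(u_0,A^{\frac12}u_0)\leq\n{u_0}\,\n{\nabla u_0}$, the first and the last of them already imply \eqref{small}. Theorem \ref{globalthm} therefore contains that result.

For large data we prove the following.

\begin{theorem}\label{localthm}
There are $\ep=\ep(\Om)>0$ and $K=K(\Om)>0$ such that, for every nonzero $u_0\in H^3\cap V$ with
\begin{equation}\label{hyploc}
\n{\nabla u_0}\leq\ep\nu\al^{-\frac14}\qquad\text{and}\qquad\nh3{u_0}\leq\ep\nu\al^{-\frac54},
\end{equation}
we have
\begin{equation*}
T_\al>\frac{\nu^3}{K\n{\nabla u_0}^4}.
\end{equation*}
\end{theorem}

This contains \cite[Theorem 4]{B}, where the lower bound has $\nh1{u_0}+\sqrt\al\nh2{u_0}$ in place of $\n{\nabla u_0}$. For a fixed $u_0$, the conditions involving $\al$ are met once $\al$ is small, whence:

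\begin{corollary}
Let $u_0\in H^3\cap V$ be nonzero. For all sufficiently small $\al$ we have $T_\al>\nu^3/(K\n{\nabla u_0}^4)$, and $T_\al=\infty$ if moreover $\n{A^{\frac14}u_0}\leq\ep\nu$.
\end{corollary}

These are common intervals of existence of the kind required by the convergence theorem of \cite{I} (see \cite[Theorem 1]{B} for its statement in the present setting).

\section{Global existence of solutions}\label{glob}

This section is devoted to Theorem \ref{globalthm}. Replacing $u$ by $\nu^{-1}u(t/\nu,x)$ leaves $\al$ unchanged and reduces both theorems to the case $\nu=1$, which we assume from now on. Constants denoted by $C$ depend on $\Om$ alone.

We need a few standard facts. For $v\in V=D(A^{\frac12})$ we have $\n{A^{\frac12}v}=\n{\nabla v}=\n{\curl v}\simeq\nh1v$ and
\begin{equation}\label{sob}
\nl6v\leq C\n{A^{\frac12}v},\qquad\nl3v\leq C\n{A^{\frac14}v};
\end{equation}
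the second embedding is obtained by interpolating between the first one and $D(A^0)\subset L^2$. For functions on $\Om$ we have the interpolation and Agmon inequalities
\begin{equation}\label{agmon}
\nh2f^2\leq C\nh1f\nh3f,\qquad\nl\infty f^2\leq C\nh1f\nh2f.
\end{equation}
Finally, regularity for the Stokes problem \cite[Chapter I]{Te} and the div-curl inequality \cite[Proposition 1.4]{FT} give, for $v\in H^3\cap V$,
\begin{equation}\label{stokes}
\nh2v\leq C\n{Av},\qquad\nh3v\leq C\nh1{Av}\leq C(\n{\curl Av}+\n{Av}).
\end{equation}

Let $u$ be the maximal $H^3$ solution, and set
\begin{equation*}
\om=\curl u,\qquad q=\om-\al\Delta\om=\om+\al\curl Au.
\end{equation*}
By the identity $u\cdot\nabla v+\sum_jv_j\nabla u_j=\curl v\times u+\nabla(u\cdot v)$, equation \eqref{maineq} reads
\begin{equation}\label{eq}
(1+\al A)\partial_tu+Au=-\PP(q\times u).
\end{equation}
The terms $Au$ and $q\times u$ are bounded in $L^2$ on any interval where $u$ is bounded in $H^3$. On such an interval $u$ is therefore Lipschitz in time with values in $H^2$, and weakly continuous in $H^3$. Hence \eqref{eq} holds in $L^2$ for almost every $t$. Moreover, if $u$ is bounded in $H^3$ on $[0,T_\al)$, then $T_\al=\infty$. Otherwise $u$ would have a weak limit in $H^3\cap V$ at time $T_\al$, from which it could be continued.

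\subsection*{$H^{\frac12}$ estimate}
Let $Z=\n{A^{\frac14}u}^2+\al\n{A^{\frac34}u}^2$. Since $\n\om^2=(A^{\frac14}u,A^{\frac34}u)$, we have
\begin{equation}\label{interp}
\n\om^4\leq Z\n{A^{\frac34}u}^2\leq\al^{-1}Z^2.
\end{equation}
We take the scalar product of \eqref{eq} with $A^{\frac12}u$ and use \eqref{sob}:
\begin{equation*}
\tfrac12Z'+\n{A^{\frac34}u}^2\leq\n q\,\nl6u\nl3{A^{\frac12}u}\leq C\n q\,\n\om\,\n{A^{\frac34}u}.
\end{equation*}
Thus $Z'+\n{A^{\frac34}u}^2\leq C\n q^2\n\om^2$. Multiplying by $2Z$ and using \eqref{interp}, we get
\begin{equation*}
(Z^2)'+2\n\om^4\leq CZ\n q^2\n\om^2\leq\n\om^4+C\n q^4Z^2.
\end{equation*}
In other words, the function $W=Z^2$ satisfies, for some $C_0=C_0(\Om)$,
\begin{equation}\label{W}
W\geq\al\n\om^4\qquad\text{and}\qquad W'+\n\om^4\leq C_0\n q^4\,W.
\end{equation}

\subsection*{$H^3$ estimate}
By \eqref{stokes} and \eqref{agmon},
\begin{equation*}
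\nh3u\leq C\al^{-1}\n{q-\om}+C\n\om^{\frac12}\nh3u^{\frac12}.
\end{equation*}
Young's inequality and $\al\leq1$ then give
\begin{equation}\label{ell}
\al\nh3u\leq C(\n q+\n\om),
\end{equation}
and so, by \eqref{agmon} again,
\begin{equation}\label{lip}
\al\nl\infty{\nabla u}\leq C\al\n\om^{\frac14}\nh3u^{\frac34}\leq C\al^{\frac14}(\n q+\n\om).
\end{equation}

The curl of \eqref{eq} is the damped transport equation
\begin{equation}\label{qeq}
\al(\partial_tq+u\cdot\nabla q)+q=\om+\al\,q\cdot\nabla u,
\end{equation}
whose energy identity is\footnote{This holds for $q$ merely in $L^2$, by the usual argument. Write $u\cdot\nabla q=\sum_j\partial_j(u_jq)$ and extend $u$ and $q$ by zero. Then $u$ is Lipschitz in space and divergence free on $\R^3$, and \eqref{qeq} holds on $\R^3$. Indeed, if test functions are cut off at distance $\eta$ from $\partial\Om$ by a function $\chi_\eta$, then $u\cdot\nabla\chi_\eta$ is uniformly bounded and supported in a set of measure $O(\eta)$. Now convolve \eqref{qeq} with a mollifier $\rho_\eta$, multiply by $\rho_\eta*q$ and integrate over $(0,t)\times\R^3$. The commutator $u\cdot\nabla(\rho_\eta*q)-\rho_\eta*(u\cdot\nabla q)$ tends to $0$ in $L^1(0,t;L^2)$ by Friedrichs' lemma \cite[Lemma II.1]{DL}. As $q$ is weakly continuous in $L^2$, we obtain the integrated form of \eqref{qen} for every $t<T_\al$. In particular $\n q^2$ is locally Lipschitz on $[0,T_\al)$.}
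\begin{equation}\label{qen}
\frac\al2\frac d{dt}\n q^2+\n q^2=(\om,q)+\al(q\cdot\nabla u,q).
\end{equation}
We multiply by $4\n q^2$, and use \eqref{lip} together with $4\n\om\,\n q^3\leq\n\om^4+3\n q^4$. The result is
\begin{equation}\label{Q}
\al\frac d{dt}\n q^4+\n q^4\leq\n\om^4+C\al^{\frac14}(\n q+\n\om)\n q^4.
\end{equation}

It remains to add \eqref{W} and \eqref{Q}. We state this step for a general $W$, since it will serve again for large data.

\begin{lemma}\label{lem}
For every $C_0>0$ there is $\delta=\delta(\Om,C_0)>0$ with the following property. If a locally Lipschitz function $W$ satisfies \eqref{W} almost everywhere on $[0,T_\al)$ and
\begin{equation*}
W(0)+\al^5\nh3{u_0}^4\leq\delta,
\end{equation*}
then $T_\al=\infty$ and $u\in L^\infty(\R_+;H^3)$.
\end{lemma}

\begin{proof}
Let $L=W+\al\n q^4$, so that $\al^{\frac14}(\n q+\n\om)\leq2L^{\frac14}$. In the sum of \eqref{W} and \eqref{Q} the terms $\n\om^4$ cancel, leaving
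\begin{equation*}
L'\leq\bigl(C_0L+C_1L^{\frac14}-1\bigr)\n q^4
\end{equation*}
with $C_1=C_1(\Om)$. Define $\ell>0$ by $C_0\ell+C_1\ell^{\frac14}=1$. From $\n q\leq\n\om+C\al\nh3u$ we get $L(0)\leq C\delta$, which is less than $\ell$ for small $\delta$. The function $L$ is non-increasing as long as $L\leq\ell$, so it never reaches $\ell$. By \eqref{ell}, $\nh3u\leq C\al^{-\frac54}\ell^{\frac14}$ on $[0,T_\al)$, and the conclusion follows.
\end{proof}

To finish the proof of Theorem \ref{globalthm} we check that $Z(0)$ is small. Set $a_k=\al^{\frac k4}\n{A^{\frac{k+1}4}u_0}$ for $0\leq k\leq3$, so that $Z(0)=a_0^2+a_2^2$ and $a_0\leq\ep$. Expanding $u_0$ in eigenfunctions of $A$ and using $s,s^2\leq1+s^3$ for $s\geq0$, we see that $a_1,a_2\leq a_0+a_3$. By \eqref{agmon} and \eqref{small},
\begin{equation*}
a_3^2\leq Ca_1\,\al^{\frac54}\nh3{u_0}\leq C(\ep+a_3)\ep.
\end{equation*}
Hence $a_3\leq C\ep$ and $Z(0)^2+\al^5\nh3{u_0}^4\leq C\ep^4$. For $\ep=\ep(\Om)$ small enough, Lemma \ref{lem} applies with $W=Z^2$, and Theorem \ref{globalthm} is proved.\qed

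\section{Uniform local existence of solutions}\label{loc}

For Theorem \ref{localthm} we only have to find another function $W$. Let $h=(1+\al A)^{-1}u$, and take the scalar product of \eqref{eq} with $Ah$. Because $u=h+\al Ah$, we have
\begin{gather*}
((1+\al A)\partial_tu,Ah)=(\partial_tu,Au),\qquad(Au,Ah)\geq\n{Ah}^2,\\
(q\times u)\cdot Ah=(q\times h)\cdot Ah.
\end{gather*}
Moreover $\n{A^{\frac12}h}\leq\n{A^{\frac12}u}=\n\om$. Therefore, by \eqref{agmon} and \eqref{stokes},
\begin{equation*}
\frac12\frac d{dt}\n\om^2+\n{Ah}^2\leq\n q\,\nl\infty h\n{Ah}\leq C\n q\,\n\om^{\frac12}\n{Ah}^{\frac32},
\end{equation*}
and Young's inequality gives
\begin{equation}\label{enst}
\frac d{dt}\n\om^2\leq C\n q^4\n\om^2.
\end{equation}

Put $T=\ep^4/\n{\nabla u_0}^4$ and suppose that $T_\al\leq T$. By \eqref{enst}, the function
\begin{equation*}
W(t)=(\al+T-t)\n{\om(t)}^4
\end{equation*}
satisfies \eqref{W} on $[0,T_\al)$, with a constant depending only on $\Om$. By \eqref{hyploc}, $W(0)+\al^5\nh3{u_0}^4\leq3\ep^4$. If $3\ep^4\leq\delta$, Lemma \ref{lem} gives $T_\al=\infty$, a contradiction. Thus $T_\al>T$, which is Theorem \ref{localthm} with $K=\ep^{-4}$.\qed

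\begin{remark}
Under the original hypotheses \eqref{smallB}, global existence also follows from \eqref{enst}, without the $H^{\frac12}$ estimate. Testing \eqref{eq} with $u$ shows that $E=\n u^2+\al\n\om^2$ satisfies $E'=-2\n\om^2$. So $W=E\n\om^2$ satisfies \eqref{W}, and Lemma \ref{lem} applies because
\begin{equation*}
W(0)\leq\n{u_0}^2\n{\nabla u_0}^2+\al\n{u_0}^2\n{Au_0}^2\leq C\ep^4.
\end{equation*}
\end{remark}

\end{document}
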